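\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Density of Finite-Gap Matrix Schr\"odinger Operators\\ in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every Schr\"odinger operator on $\R^n$ with a smooth periodic potential and a rectangular period lattice is shown to be a norm resolvent limit of finite-gap Schr\"odinger operators with Hermitian periodic matrix potentials of growing size. Magnetic fields are allowed, and after a linear change of variables so are arbitrary lattices and Riemannian metrics. The approximating operators are written in elliptic functions. Each belongs to a commutative ring of rank one, defined by a free Baker--Akhiezer module on an irreducible $n$-dimensional variety.
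\end{abstract}

\section{Introduction}

A Baker--Akhiezer module (BA-module) in the sense of Nakayashiki \cite{N1,N2} is a space of functions $\psi(x,P)$, where $x=(x_1,\dots,x_n)$ and $P$ runs over an $n$-dimensional algebraic variety $X$. Differential operators in $x$ and regular functions on $X$ act on this space. If the module is free over the differential operators, with basis $\Psi=(\psi_1,\dots,\psi_N)^\top$, then the equations
\begin{equation}\label{eq:BA}
D(f)\Psi(x,P)=f(P)\Psi(x,P),\qquad f\in\C[X],
\end{equation}
define a commutative ring of matrix differential operators.

For $n=1$ this construction gives the finite-gap Schr\"odinger operators \cite{Nov}. Their role in spectral theory rests on the theorem of Marchenko and Ostrovskii \cite{MO}: finite-gap potentials are dense among real periodic potentials.

For $n\ge2$ the following is known. In \cite{DKN} two-dimensional operators which are finite-gap on one energy level were introduced, and approximation by such operators was studied in \cite{K2}. Operators which are finite-gap on all levels are much more rigid. Feldman, Kn\"orrer and Trubowitz \cite{FKT} proved, under hypotheses on the compactification of the Bloch variety, that a real scalar periodic potential of this kind in the plane reduces to one-dimensional potentials. The algebraically integrable operators of Calogero--Moser type, scalar \cite{CV,CEO} and matrix \cite{ES,CGV}, form special families with poles on hyperplanes. Free BA-modules were found on Abelian varieties \cite{N1,N2}, on varieties satisfying the conditions of Rothstein \cite{R}, and on certain rational varieties by Melnik and Mironov \cite{MM}. For the Nakayashiki operators of genus two, a negative result on smooth real periodic coefficients was obtained in \cite{M}. We know of no earlier density theorem for operators in several variables which are finite-gap on all levels.

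In this paper we prove such a theorem in every dimension, allowing the size of the matrices to grow. Any periodic Schr\"odinger operator becomes finite-gap after we add a direct summand with arbitrarily high spectrum and make an arbitrarily small smooth change of the coefficients (Theorem~\ref{T2}). Finite-gap operators $-\Delta+U(x)$ approximate general periodic second order operators in the norm resolvent sense (Theorem~\ref{T3}). In particular they approximate the band functions and reproduce the gaps and the Bloch bundles.

The idea is to discretize the given operator on a fine grid, to place a translate of the Lam\'e operator at each node, and to replace the shifts of the grid by Darboux transformations. The resulting matrix operator is algebraically integrable for all values of the potential at the nodes. The Darboux transformations between translates of the Lam\'e operator are known, see \cite{FMRS,AP}. The spectral matrix which appears is a version in several variables of Krichever's Lax matrix of the elliptic Calogero--Moser system \cite{K1}.

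Section~\ref{s2} contains the construction and the statements. The three theorems are proved in Sections~\ref{s3}, \ref{s4} and~\ref{s5}, and Section~\ref{s6} gives examples. The classical formulas for the Lam\'e operator are collected in the Appendix. We use the standard Floquet theory of periodic elliptic operators \cite{Ku}.

\section{Main results}\label{s2}

Fix the lattice $\Gamma=T_1\Z\times\dots\times T_n\Z$. The word ``periodic'' refers to $\Gamma$; for other lattices see Remark~\ref{R1}. Let $\mathcal D$ be the ring of differential operators on $\R^n$ with complex-valued, real-analytic, periodic coefficients. A Bloch function with quasi-momentum $k\in\C^n$ satisfies $\Psi(x+\gamma)=e^{ik\cdot\gamma}\Psi(x)$ for $\gamma\in\Gamma$. The Bloch variety of an operator $H$ is the set of pairs $(k,\lambda)$, with $k$ taken modulo the dual lattice, for which $H\Psi=\lambda\Psi$ has such a solution $\Psi\ne0$.

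\begin{definition}
A self-adjoint elliptic operator $H\in{\rm Mat}(N,\mathcal D)$ is \emph{finite-gap} if there are an irreducible affine variety $X$ of dimension $n$ and an embedding $D:\C[X]\to{\rm Mat}(N,\mathcal D)$ with the following properties.
\begin{enumerate}
\item[(F1)] $H=D(\lambda)$ for some $\lambda\in\C[X]$, and the image of $D$ contains $n$ operators with constant scalar principal symbols having no common zero in $\C^n\setminus0$.
\item[(F2)] For every $P\in X$ the system \eqref{eq:BA} has nonzero solutions, and they are Bloch functions with a common quasi-momentum $k(P)$. For generic $P$ the solution $\Psi(x,P)$ is unique up to a factor.
\item[(F3)] The components of $\Psi(x,P)$ form a basis of a free $\mathcal D$-module.
\item[(F4)] The Bloch variety of $H$ is $\{(k(P),\lambda(P)):P\in X\}$, and the spectrum of $H$ in $L^2$ has finitely many gaps.
\end{enumerate}
\end{definition}

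These properties are preserved under conjugation by an analytic periodic unitary matrix function.

Let $T,\tau>0$, let $\wp,\zeta,\sigma$ be the Weierstrass functions of the curve $\mathcal E=\C/(T\Z+i\tau\Z)$, and let $\omega'=i\tau/2$. We write $e_1=\wp(T/2)>e_2>e_3=\wp(\omega')$ for the values of $\wp$ at the half-periods. Put
\[
\Phi(x,z)=\frac{\sigma(x-z)}{\sigma(x)\sigma(z)}e^{\zeta(z)x},\qquad \psi(x,z)=\Phi(x+\omega',z).
\]
For real $y,y'$ with $y-y'\notin T\Z$ put
\begin{gather*}
L(y)=-\partial_x^2+2\wp(x-y+\omega'),\\
I(y,y')=\partial_x-\zeta(x-y+\omega')+\zeta(x-y'+\omega')-\zeta(y-y').
\end{gather*}
A subscript $j$ on any of these objects means that $T=T_j$ and that the variable is $x_j$.

The data of our construction are points $y_1,\dots,y_N\in\prod_j[0,T_j)$, not necessarily distinct, and constant Hermitian $N\times N$ matrices $B_1,\dots,B_n,C$ such that
\begin{equation}\label{eq:data}
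\begin{aligned}
(B_j)_{ab}&=0\quad\text{unless $y_a$ and $y_b$ differ in the $j$-th coordinate and in no other},\\
C_{ab}&=0\quad\text{unless $y_a=y_b$}.
\end{aligned}
\end{equation}
The \emph{graph} of the data has vertices $1,\dots,N$, with $a$ joined to $b$ when $(B_j)_{ab}\ne0$ for some $j$. Define a matrix differential operator $\mathcal H$ and a matrix function $K$ on $Z=\prod_j(\mathcal E_j\setminus0)$ by
\begin{align}
\mathcal H_{ab}&=\delta_{ab}\sum_jL_j(y_{aj})-2i\sum_j(B_j)_{ab}\,I_j(y_{aj},y_{bj})+C_{ab},\label{eq:H}\\
K_{ab}(z)&=-2i\sum_j(B_j)_{ab}\,\Phi_j(y_{aj}-y_{bj},z_j)+C_{ab}.\notag
\end{align}
Terms with $(B_j)_{ab}=0$ are omitted. The operator $\mathcal H$ equals $\sum_j(-i\partial_j+B_j)^2$ plus an analytic periodic Hermitian potential. Let
\[
\chi(z,w)=\det(w-K(z)),\qquad X=\{(z,w)\in Z\times\C:\ \chi(z,w)=0\}.
\]

\begin{theorem}\label{T1}
The coefficients of $\chi$ are regular functions on $Z$. If $\chi$ is irreducible over $\C(Z)$, then $\mathcal H$ is finite-gap with spectral variety $X$. If the graph is connected, then $\chi$ can be made irreducible by adding to $C$ an arbitrarily small real diagonal matrix.
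\end{theorem}

The first density theorem concerns the coefficients.

\begin{theorem}\label{T2}
Let $H=-\Delta+V(x)$, where $V$ is a smooth periodic Hermitian $r\times r$ matrix, $r\ge1$. For all $\varepsilon,R>0$ and $s\in\mathbb N$ there are a periodic self-adjoint matrix differential operator $H'\ge R$ and a finite-gap operator
\[
H_\varepsilon=\sum_j(-i\partial_j+A_j)^2+U(x),
\]
with constant Hermitian matrices $A_j$, such that $H_\varepsilon-(H\oplus H')$ has order at most one and its coefficients have $C^s$-norm less than $\varepsilon$.
\end{theorem}

Matrices are always measured in the operator norm. In the second density theorem the approximating operators have no first order terms, and the limit is much more general.

Let $E\subset\R^n\times\C^m$ be a smooth periodic subbundle. Every Hermitian vector bundle on $\R^n/\Gamma$ arises in this way. Let $\nabla_j$ be $\partial_j$ followed by the orthogonal projection onto $E$. In the space $L^2(\R^n,E)$ consider
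\begin{equation}\label{eq:gen}
H=\sum_{j,l}\nabla_j^*\,g_{jl}(x)\nabla_l+H_{\rm low}.
\end{equation}
Here $g=(g_{jl})$ is a positive definite Hermitian endomorphism of $E\otimes\C^n$, the operator $H_{\rm low}$ is formally self-adjoint of order at most one, and all coefficients are smooth and periodic. Schr\"odinger operators correspond to $g=1$. This includes those with a periodic magnetic field of integral flux.

\begin{theorem}\label{T3}
If $g\le1$, then there are finite-gap operators $H_\nu=-\Delta+U_\nu(x)$, uniformly bounded below, with analytic periodic Hermitian potentials of sizes $N_\nu\ge m$, such that
\[
\big\|(H_\nu-i)^{-1}-(H-i)^{-1}\oplus0\big\|\longrightarrow0.
\]
Here $0$ acts on the orthogonal complement of $L^2(\R^n,E)$ in $L^2(\R^n,\C^{N_\nu})$. If the $g_{jl}$ are real scalar functions, then the condition $g\le1$ is also necessary.
\end{theorem}

\begin{corollary}\label{C1}
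For each $l$ the $l$-th band function of $H_\nu$ converges to that of $H$ uniformly on the Brillouin torus. If a real number $\lambda_0$ is not in the spectrum of $H$, then for large $\nu$ it is not in the spectrum of $H_\nu$, and the Bloch bundles of $H$ and $H_\nu$ below $\lambda_0$ are isomorphic.
\end{corollary}

\begin{remark}\label{R1}
Let an operator \eqref{eq:gen} with any $g>0$ be periodic with respect to any lattice. A linear change of variables takes the lattice to $T\Z^n$, and $g\le1$ holds if $T$ is small. So Theorem~\ref{T3} applies to every such operator in suitable linear coordinates. For a Schr\"odinger operator whose lattice has a rational Gram matrix, one can instead pass to a rectangular sublattice.
\end{remark}

\begin{remark}
The sizes $N_\nu$ in the proof tend to infinity, and we make no claim about approximation with bounded size. The spectral varieties are branched coverings of products of elliptic curves.
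\end{remark}

\section{Proof of Theorem \ref{T1}}\label{s3}

We need the following facts. They are verified in the Appendix.

\begin{lemma}\label{L1}
The coefficients of $L(y)$ and $I(y,y')$ are real, analytic in $x$, and $T$-periodic in $x$, $y$, $y'$. The function $\Phi$ is doubly periodic in $z$. We have
\begin{gather}
L(y)\psi(x-y,z)=-\wp(z)\psi(x-y,z),\qquad
I(y,y')\psi(x-y',z)=\Phi(y-y',z)\psi(x-y,z),\label{eq:int}\\
\Phi(a,z)\Phi(-a,z)=\wp(z)-\wp(a),\label{eq:PhiPhi}\\
I(y,y')^*=-I(y',y),\qquad I(y,y')^*I(y,y')=L(y')+\wp(y-y').\label{eq:fact}
\end{gather}
There is a third order operator $Q(y)$ with analytic periodic coefficients such that, for each $z\in\mathcal E\setminus0$, the solutions of $L(y)f=-\wp(z)f$, $Q(y)f=\wp'(z)f$ are exactly the multiples of $\psi(x-y,z)$. This is a Bloch function. Its quasi-momentum is real if and only if $-\wp(z)\in[-e_1,-e_2]\cup[-e_3,\infty)$.
\end{lemma}

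\subsection{The spectral variety}

Let $\mathcal A=\C[Z]=\bigotimes_j\C[\wp_j,\wp_j']$. Let $\mathcal A_l$ be the finite-dimensional subspace of functions with poles of order at most $l$ along each divisor $z_j=0$. An elliptic function with at most one simple pole is constant, so $\mathcal A_1=\C$.

The matrix $K$ is holomorphic on $Z$. Near any point of $\prod_j\mathcal E_j$, conjugation by ${\rm diag}\big(\exp\sum_jy_{aj}\zeta_j(z_j)\big)$ removes the exponential factors from $K$, by \eqref{eq:data}. The resulting matrix is meromorphic, with at most simple poles along the divisors $z_j=0$. Hence
\[
\chi=w^N+\chi_1w^{N-1}+\dots+\chi_N,\qquad\chi_l\in\mathcal A_l.
\]
It also follows that the eigenvalues of $K$ grow at most like a function with such simple poles. Therefore the $l$-th coefficient of any monic factor of $\chi$ over $\C(Z)$ lies in $\mathcal A_l$. In particular,
\begin{equation}\label{eq:trace}
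\text{the sum of the roots of a factor of $\chi$ does not depend on $z$.}
\end{equation}

\subsection{The BA-module}

Suppose that $\chi$ is irreducible. Then $X$ is irreducible of dimension $n$, $\C[X]=\mathcal A[w]/(\chi)$, and $K(z)$ has simple spectrum for generic $z$. Let $\Psi_0(x,z)$ be the diagonal matrix with entries $\prod_j\psi_j(x_j-y_{aj},z_j)$. By \eqref{eq:data} and \eqref{eq:int},
\begin{equation}\label{eq:HK}
\mathcal H\Psi_0=\Psi_0\Big(K(z)-\sum_j\wp_j(z_j)\Big).
\end{equation}

A differential operator which annihilates one diagonal entry of $\Psi_0$ for all $z$ is zero. Indeed, $\psi(x,z)=z^{-1}e^{(x+\omega')\zeta(z)}(1+O(z))$, and this expansion can be differentiated in $x$. Taking $z_j=t/\xi_j$ with $t\to0$, we see that the principal symbol vanishes.

Let $D(\wp_j)=-{\rm diag}\,L_j(y_{aj})$, $D(\wp_j')={\rm diag}\,Q_j(y_{aj})$ and $D(w)=\mathcal H+\sum_jD(\wp_j)$. By \eqref{eq:HK} and the preceding paragraph, $D$ extends to a homomorphism on $\mathcal A[w]$ satisfying
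\[
D(f)\Psi_0=\Psi_0\,f(z,K(z)).
\]
Its kernel is $(\chi)$, by the Cayley--Hamilton theorem and the simplicity of the spectrum. We have $\mathcal H=D(w-\sum_j\wp_j)$, and $-D(\wp_j)$ has principal symbol $\xi_j^2$. This proves (F1).

By Lemma~\ref{L1}, the solutions of \eqref{eq:BA} at $P=(z,w)$ are the functions
\[
\Psi=\Psi_0(x,z)v,\qquad K(z)v=wv.
\]
All diagonal entries of $\Psi_0$ have the same quasi-momentum, so (F2) holds.

Suppose that $\sum_ad_a\Psi_a(x,P)=0$ for generic $P$, where $d_a\in\mathcal D$. For generic $z$ the eigenvectors of $K(z)$ span $\C^N$. Hence each $d_a$ annihilates the $a$-th diagonal entry of $\Psi_0$, and $d_a=0$. This is (F3).

For fixed $(k,\lambda)$ the Bloch solutions of $\mathcal H\Psi=\lambda\Psi$ form a finite-dimensional space, which is invariant under the commutative ring $D(\C[X])$. If this space is nonzero, it contains a common eigenvector. Thus the Bloch variety is the image of $X$. The spectrum is the set of values $\lambda(P)$ with real $k(P)$. By Lemma~\ref{L1} it is the image of a real semialgebraic set under a polynomial map. So it has finitely many components, and (F4) holds.

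\subsection{Irreducibility}

Let the graph be connected. The functions $(c_a-c_b)^{-1}$, $a<b$, of $c\in\R^N$ are linearly independent. Hence we can choose distinct real numbers $c_1,\dots,c_N$ such that, for each nonempty proper subset $\Sigma\subset\{1,\dots,N\}$, at least one of the numbers
\[
\gamma_j(\Sigma)=\sum_{a\in\Sigma,\ b\notin\Sigma}\frac{|(B_j)_{ab}|^2}{c_a-c_b},\qquad j=1,\dots,n,
\]
is nonzero. Replace $C$ by $C+t\,{\rm diag}(c_a)$. The coefficients of possible factors lie in the finite-dimensional spaces $\mathcal A_l$. By Chevalley's theorem, the set of $t\in\C$ for which $\chi$ is reducible is constructible, so it is finite or cofinite. It is enough to exclude the second case.

Fix a small closed ball in $Z$. For large $t$ the eigenvalues of $K+t\,{\rm diag}(c_a)$ are distinct and holomorphic on this ball, and uniformly there
\[
w_a=tc_a+C_{aa}+\frac1t\sum_{b\ne a}\frac{K_{ab}K_{ba}}{c_a-c_b}+O(t^{-2}).
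\]
In the cofinite case there is a nonempty proper $\Sigma$ such that $\prod_{a\in\Sigma}(w-w_a)$ is a factor for arbitrarily large $t$. By \eqref{eq:trace}, the function
\[
\sum_{a\in\Sigma,\ b\notin\Sigma}\frac{K_{ab}K_{ba}}{c_a-c_b}
\]
is then constant. By \eqref{eq:data} and \eqref{eq:PhiPhi} it equals ${\rm const}-4\sum_j\gamma_j(\Sigma)\wp_j(z_j)$, which is not constant. This contradiction proves Theorem~\ref{T1}.

\section{Proof of Theorem \ref{T2}}\label{s4}

For small $\tau$ the Lam\'e potential has one deep narrow well in each period. The next lemma, proved in the Appendix, describes its ground state.

\begin{lemma}\label{L2}
The function $\psi(x,T/2)$ is proportional to an even positive $T$-periodic function $\varphi$ with $T^{-1}\int_0^T\varphi^2=1$. For every $T$-periodic Lipschitz function $F$,
\begin{equation}\label{eq:poin}
\int_0^T\varphi^2|F'|^2\ge\frac{\pi^2}{\tau^2}\min_c\int_0^T\varphi^2|F-c|^2.
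\end{equation}
As $\tau\to0$, the measure $T^{-1}\varphi^2dx$ on $\R/T\Z$ tends weakly to the unit mass at $0$, and $\int_0^T\varphi'^2=O(\tau^{-2})$.
\end{lemma}

For $\theta\in\R^n$ we write $\varphi(\theta)=\prod_j\varphi_j(\theta_j)$.

\subsection{The approximating operator}

Let $M\ge3$ be odd, $h_j=T_j/M$, $G_j=h_j\Z/T_j\Z$ and $G=\prod_jG_j$. The squared norm on $\ell^2(G)$ is the mean of $|F|^2$. We work with functions $\Psi(x,y)\in\C^r$ of $x\in\R^n$ and $y\in G$, regarded as vector functions of $x$ with $N=rM^n$ components. The notation $y+h_j$ means a shift of the $j$-th coordinate.

By \eqref{eq:int},
\begin{equation}\label{eq:mu}
I_j(y_j,y_j+h_j)\varphi(x-y-h_j)=\mu_j\varphi(x-y),\qquad\mu_j=\Phi_j(-h_j,T_j/2).
\end{equation}
The number $\mu_j$ is real, and $\mu_j=h_j^{-1}+O(h_j)$ for fixed $\tau$. Put
\[
(S_j\Psi)(x,y)=I_j(y_j,y_j+h_j)\Psi(x,y+h_j)-\mu_j\Psi(x,y).
\]
This operator approximates $\partial_{x_j}+\partial_{y_j}$. With $\kappa=\tau^{3/2}<1$ we define
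\begin{equation}\label{eq:model}
\mathcal H=\sum_j\Big((1-\kappa)S_j^*S_j+\kappa\big(L_j(y_j)+e_{1j}\big)\Big)+V(y).
\end{equation}
Note that $V$ is evaluated at $y$, so it enters as a constant matrix.

By \eqref{eq:fact}, the diagonal entries of $S_j^*S_j$ are $L_j(y_j)+\wp_j(h_j)+\mu_j^2$. Its other nonzero entries are in the positions $(y,y\pm h_j)$ and equal $\mp\mu_jI_j(y_j,y_j\pm h_j)$. Thus \eqref{eq:model} has the form \eqref{eq:H}, with each point of $G$ taken $r$ times and
\begin{equation}\label{eq:B}
(B_j)_{y,\,y\pm h_j}=\pm\frac{(1-\kappa)\mu_j}{2i},\qquad C=V(y)+{\rm const}.
\end{equation}

Let $v_0$ be a lower bound for $V$, and let $\Pi(x)$ be the orthogonal projection of $\ell^2(G)\otimes\C^r$ onto $\varphi(x-\cdot)\otimes\C^r$. We need two lemmas, which are proved in Subsection~\ref{ss43}. In both of them $\tau$ is fixed.

\begin{lemma}\label{L3}
For $f=f(x)$,
\[
\mathcal H\big(\varphi(x-y)f\big)=\varphi(x-y)\big(-\Delta f+V(y)f\big)+\sum_j(\rho_j-2\kappa\,\partial_j\varphi)(x-y)\,\partial_jf,
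\]
where the periodic functions $\rho_j$ are $O(M^{-1})$ in every $C^s$-norm.
\end{lemma}

\begin{lemma}\label{L4}
For all large $M$ we have $\mathcal H\ge v_0+\kappa(1-\kappa)\tau^{-2}(1-\Pi)$.
\end{lemma}

\subsection{Change of gauge}

Define a Hermitian operator $\Lambda_j$ on $\ell^2(G_j)$ by $\Lambda_je^{ipy}=pe^{ipy}$ for $p=2\pi l/T_j$, $l\in\Z$, $|l|<M/2$. It commutes with the shifts. Put
\[
W(x)=\exp\Big(i\sum_jx_j\Lambda_j\Big),\qquad\widetilde H=W\mathcal HW^{-1}.
\]
The matrix $W$ is periodic and unitary, and $\widetilde H$ equals $\sum_j(-i\partial_j+B_j-\Lambda_j)^2$ plus a potential. Let $\iota:\C^r\to\ell^2(G)\otimes\C^r$ be the constant isometry $v\mapsto\varphi|_G\otimes v/\|\varphi|_G\|$.

\begin{proposition}\label{P1}
Let $\varepsilon,R,s$ be given. If $\tau$ is small enough and then $M$ is large enough, the operator $\widetilde H\iota-\iota H$ has order at most one, its coefficients have $C^s$-norm less than $\varepsilon$, and
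\[
\widetilde H\ge v_0-1+R(1-\iota\iota^*).
\]
\end{proposition}

\begin{proof}
Let $F(x,y)$ be smooth and periodic in both variables. Then, as functions of $x$ with values in $\ell^2(G)$,
\begin{equation}\label{eq:interp}
W(x)\big(F(x,\cdot)|_G\big)=F(x,x+\cdot)|_G+O(M^{-\infty})
\end{equation}
in every $C^s$-norm, uniformly for $F$ in bounded subsets of $C^\infty$. Indeed, the equality is exact for the Fourier modes in $y$ with all $|l_j|<M/2$. The remaining part of $F$ is $O(M^{-\infty})$, and the derivatives of $W$ grow polynomially in $M$.

Fix $\tau$. By \eqref{eq:interp} and the evenness of $\varphi$, we have $W(x)\varphi(x-\cdot)=\varphi|_G+O(M^{-\infty})$. Also $\|\varphi|_G\|\to1$. Hence $W\Pi W^{-1}-\iota\iota^*\to0$ uniformly. Since $\kappa(1-\kappa)\tau^{-2}\to\infty$ as $\tau\to0$, the inequality follows from Lemma~\ref{L4}.

The second order terms in $\widetilde H\iota-\iota H$ cancel. The $C^s$-norms of the coefficients of $\widetilde H$ grow at most polynomially in $M$. So we may apply $W$ to the formula of Lemma~\ref{L3} and use \eqref{eq:interp} on both sides. Up to errors which tend to zero in $C^s$ as $M\to\infty$, the coefficients of $\widetilde H\iota-\iota H$ are the following functions of $x$ and $\theta\in G$:
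\[
\big(V(x+\theta)-V(x)\big)\varphi(\theta),\qquad 2\kappa\,\partial_j\varphi(\theta).
\]
As $M\to\infty$, means over $G$ tend to means over $\R^n/\Gamma$, uniformly in $x$. By Lemma~\ref{L2}, the limiting norms of the first function and of its $x$-derivatives tend to zero with $\tau$. The limiting norm of the second is $O(\kappa/\tau)=O(\tau^{1/2})$.
\end{proof}

Choose an orthonormal basis in which $\iota$ is the inclusion of the first $r$ coordinates, and let $H'$ be the lower right block of $\widetilde H$. Then $H'\ge v_0-1+R$. The first block column of $\widetilde H-(H\oplus H')$ is $\widetilde H\iota-\iota H$, and the upper right block is adjoint to the lower left one. So Proposition~\ref{P1}, with $s+1$ in place of $s$ and suitable $\varepsilon,R$, gives the estimates of Theorem~\ref{T2}.

It remains to make the operator finite-gap by an arbitrarily small change. For $r=1$ the graph of the data \eqref{eq:B} is connected. For $r>1$ we add a small real number to every entry of the $r\times r$ blocks $(B_1)_{y,\,y\pm h_1}$. The graph becomes connected, and $B_1$ still commutes with $W$. Now we perturb $C$ as in Theorem~\ref{T1} and conjugate by $W$. This proves Theorem~\ref{T2}.

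\subsection{Proof of subsidiary statements}\label{ss43}

\begin{proof}[Proof of Lemma~\ref{L3}]
Each term of the sum in \eqref{eq:model} involves one coordinate. We drop the index $j$ and write $\theta=x-y$. Since $(L(y)+e_1)\varphi(\theta)=0$,
\[
(L(y)+e_1)(\varphi f)=-\varphi f''-2\varphi'f'.
\]
By \eqref{eq:mu}, $S(\varphi(\theta)f)=\varphi(\theta-h)f'$. By \eqref{eq:fact},
\[
S^*S(\varphi f)=-I(y,y-h)\big(\varphi(\theta)f'\big)-\mu\varphi(\theta-h)f'=-\varphi f''-\eta f',
\]
where
\[
\eta=\varphi'(\theta)+\big(\zeta(\theta+\omega'+h)-\zeta(\theta+\omega')-\zeta(h)\big)\varphi(\theta)+\mu\varphi(\theta-h).
\]
Both $\zeta(h)$ and $\mu$ are $h^{-1}+O(h)$. Taylor's formula gives $\eta=O(h)$ with all derivatives. We take $\rho=-(1-\kappa)\eta$, multiplied by the ground states in the other coordinates.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L4}]
Write $\Psi=\varphi(x-y)F(x,y)$. By \eqref{eq:mu}, $S_j\Psi=a_j+b_j$, where
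\[
a_j=\varphi(x-y-h_j)\,\partial_{x_j}F(x,y+h_j),\qquad b_j=\mu_j\varphi(x-y)\big(F(x,y+h_j)-F(x,y)\big).
\]
Integration by parts gives $\langle(L_j+e_{1j})\Psi,\Psi\rangle=\|\varphi\,\partial_{x_j}F\|^2=\|a_j\|^2$. Moreover,
\[
(1-\kappa)\|a+b\|^2+\kappa\|a\|^2=\|a+(1-\kappa)b\|^2+\kappa(1-\kappa)\|b\|^2.
\]
Therefore $\langle\mathcal H\Psi,\Psi\rangle\ge v_0\|\Psi\|^2+\kappa(1-\kappa)\sum_j\|b_j\|^2$.

Fix $x$ and all coordinates of $y$ except $y_j$, and extend $F$ piecewise linearly in $y_j$. On a segment of the grid the weight $\varphi^2$ varies by a factor $1+o(1)$ as $M\to\infty$, uniformly in $x$. The mean of $|F-c|^2$ over a segment is at least one sixth of the sum of its values at the ends. Since $\mu_jh_j\to1$, inequality \eqref{eq:poin} gives
\[
\sum_{y_j\in G_j}|b_j|^2\ge\Big(\frac13-o(1)\Big)\frac{\pi^2}{\tau^2}\min_c\sum_{y_j\in G_j}\varphi(x-y)^2|F-c|^2.
\]
Let $\Pi_j(x)$ be the orthogonal projection of $\ell^2(G_j)$ onto $\varphi_j(x_j-\cdot)$. We have shown that $\|b_j\|^2\ge\tau^{-2}\|(1-\Pi_j)\Psi\|^2$ for large $M$. The projections $\Pi_j$ commute and their product is $\Pi$, so $\sum_j(1-\Pi_j)\ge1-\Pi$.
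\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s5}

\subsection{Convergence}

We use the standard inclusions $\C^m\subset\C^{m+1}\subset\dots\subset\ell^2$. If $H$ is self-adjoint and bounded below in a closed subspace of $L^2(\R^n,\ell^2)$, we extend $e^{-H}$ and the resolvent of $H$ by zero. We write $H_\nu\to H$ if $\|e^{-H_\nu}-e^{-H}\|\to0$. This convergence comes from a metric and is not affected by adding a common constant to the operators.

By the continuous functional calculus, $H_\nu\to H$ implies a uniform lower bound and the norm convergence of resolvents. For operators $\ge1$ it is equivalent to $\|H_\nu^{-1}-H^{-1}\|\to0$. Let $\mathcal F$ be the closure of the set of finite-gap operators of the form $-\Delta+U$. It is invariant under constant unitary changes of basis. We have to prove that $H\in\mathcal F$.

\begin{lemma}\label{L5}
Let $\widehat H\ge1$ be a self-adjoint operator with form $q$. Let $H\ge1$ be self-adjoint in the range of an orthogonal projection $p$. Suppose that
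\begin{enumerate}
\item[(a)] $\|(1-p)v\|\le\varepsilon q(v)^{1/2}$ for all $v$ in the domain of $q$;
\item[(b)] for each $f$ in the range of $p$ there is $u$ in the domain of $q$ such that $\|u-H^{-1}f\|\le\varepsilon\|f\|$ and $|q(u,v)-\langle f,v\rangle|\le\varepsilon\|f\|q(v)^{1/2}$ for all $v$.
\end{enumerate}
Then $\|\widehat H^{-1}-H^{-1}\oplus0\|\le3\varepsilon$.
\end{lemma}

\begin{proof}
Since $q(\widehat H^{-1}f)\le\|f\|^2$ for every $f$, condition (a) gives $\|\widehat H^{-1}(1-p)\|=\|(1-p)\widehat H^{-1}\|\le\varepsilon$. In (b) take $v=u-\widehat H^{-1}f$. Then $\|v\|\le q(v)^{1/2}\le\varepsilon\|f\|$, so $\|\widehat H^{-1}f-H^{-1}f\|\le2\varepsilon\|f\|$.
\end{proof}

\begin{lemma}\label{L6}
Let $\widehat H$ be a self-adjoint second order matrix operator with smooth periodic coefficients and principal part $-\Delta$. Let $p(x)$ be a smooth periodic orthogonal projection, and let $H=p\widehat Hp$ act on the sections of its range. Then $\widehat H+t(1-p)\to H$ as $t\to+\infty$.
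\end{lemma}

\begin{proof}
We may assume $\widehat H\ge1$. Condition (a) holds with $\varepsilon=t^{-1/2}$. For $u=H^{-1}f$, elliptic regularity gives $\|\widehat Hu\|\le{\rm const}\|f\|$. Since $q(u,v)-\langle f,v\rangle=\langle\widehat Hu,(1-p)v\rangle$, condition (b) holds with $\varepsilon=O(t^{-1/2})$.
\end{proof}

\subsection{Potentials}\label{ss52}

Let $H=-\Delta+V$, where we may assume $V\ge2$. Apply Lemma~\ref{L5} to the operators $\widetilde H$ of Proposition~\ref{P1}, taking $u=\iota H^{-1}f$. We find that $H$ is a limit of these operators. So it is enough to show that $\widetilde H\in\mathcal F$.

The first order terms of \eqref{eq:H} can be removed by a periodic gauge transformation if the $B_j$ commute and have spectra in $(2\pi/T_j)\Z$. We arrange this by enlarging the matrices. The next lemma is a dilation of Naimark type, and it is proved in Subsection~\ref{ss55}.

\begin{lemma}\label{L7}
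Let $B,\Lambda$ be commuting Hermitian $d\times d$ matrices. Suppose that ${\rm tr}\,B=0$, that the spectrum of $\Lambda$ lies in $(2\pi/T)\Z$, and that no column of $B-\Lambda$ is zero. For every $\varepsilon>0$ there is a Hermitian matrix
\[
\widehat B=\begin{pmatrix}B&Y^*\\Y&B'\end{pmatrix}
\]
with spectrum in $(2\pi/T)\Z$ such that $B'$ has zero diagonal, the graph of the nonzero entries of $\widehat B$ is connected, and $\|e^{ix\widehat B}v-e^{ix\Lambda}v\|\le\varepsilon\|v\|$ for all $v\in\C^d$, $x\in\R$.
\end{lemma}

Write $\ell^2(G)\otimes\C^r=\mathcal V_1\otimes\dots\otimes\mathcal V_n$, where $\mathcal V_1=\ell^2(G_1)\otimes\C^r$ and $\mathcal V_j=\ell^2(G_j)$ for $j>1$. The matrices $B_j$ and $\Lambda_j$ act in $\mathcal V_j$. The eigenvalue of $B_j$ on $e^{i\beta y}$, $\beta=2\pi/T_j$, is $(1-\kappa)\mu_j\sin(\beta h_j)$, which differs from $\beta$ for large $M$. So $B_j-\Lambda_j$ is a nonzero circulant, tensored with the identity of $\C^r$ when $j=1$. It has no zero column, and Lemma~\ref{L7} gives a matrix $\widehat B_j$ in a space $\widehat{\mathcal V}_j\supset\mathcal V_j$.

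Each old basis vector of $\widehat{\mathcal V}_j$ is attached to a point of $G_j$. We attach the new basis vectors to distinct points of $[0,T_j)\setminus G_j$. Each basis vector of $\bigotimes_j\widehat{\mathcal V}_j$ is then attached to a point of $\prod_j[0,T_j)$. Let $\widehat B_j$ act in the $j$-th factor. Let $\widehat C$ equal $C$ on $\bigotimes_j\mathcal V_j$ and the scalar $t$ on its orthogonal complement.

These data satisfy \eqref{eq:data}. Their graph is a Cartesian product of connected graphs, so it is connected. Let $\mathcal H_t$ be the corresponding operator \eqref{eq:H}. The matrix $\widehat W(x)=\exp(i\sum_jx_j\widehat B_j)$ is periodic and unitary, and $\widehat W\mathcal H_t\widehat W^{-1}$ has the form $-\Delta+U$. By Theorem~\ref{T1} it becomes finite-gap after an arbitrarily small change of $U$, so it lies in $\mathcal F$.

By Lemma~\ref{L6}, $\mathcal H_t\to\mathcal H$ as $t\to\infty$. On $\bigotimes_j\mathcal V_j$ we have $\|\widehat W(x)-W(x)\|\le n\varepsilon$. Hence
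\[
\limsup_{t\to\infty}\big\|\widehat We^{-\mathcal H_t}\widehat W^{-1}-e^{-\widetilde H}\big\|\le2n\varepsilon\|e^{-\mathcal H}\|.
\]
As $\varepsilon$ is arbitrary, $\widetilde H\in\mathcal F$. Thus $\mathcal F$ contains $-\Delta+V$ for all smooth periodic Hermitian $V$ of all sizes.

\subsection{Connections and metrics}

Let $g=1$. Then $H=\sum_j(\nabla_j+ia_j)^*(\nabla_j+ia_j)+V$ with Hermitian endomorphisms $a_j,V$ of $E$. Following the idea of universal connections \cite{NR}, we induce the connection from a trivial bundle. We use an oscillating embedding of the kind introduced by Nash.

Write $a_j=(b_j^+)^2-(b_j^-)^2$ with smooth periodic positive definite $b_j^\pm$. For a large integer $\nu$ put $\beta_j=2\pi\nu/T_j$ and define an isometric embedding $J:E\to E^{2n+1}\subset\C^{m(2n+1)}$ by
\[
Jv=\Big(b_0v,\ \big(\beta_j^{-1/2}e^{\pm i\beta_jx_j}b_j^\pm v\big)_{j,\pm}\Big),\qquad b_0=\Big(1-\sum_{j,\pm}\beta_j^{-1}(b_j^\pm)^2\Big)^{1/2}.
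\]
Differentiation gives $J^*\partial_jJ=\nabla_j+ia_j^{(\nu)}$, where $a_j^{(\nu)}=a_j+O(\nu^{-1})$ uniformly. Let $H^{(\nu)}$ be $H$ with $a_j$ replaced by $a_j^{(\nu)}$.

The operators $(1-JJ^*)\partial_jJ$ have order zero. Therefore $J^*(-\Delta+\widehat V)J=H^{(\nu)}$ for a suitable smooth periodic Hermitian matrix $\widehat V$. By Subsection~\ref{ss52} and Lemma~\ref{L6} with $p=JJ^*$, the operator $JH^{(\nu)}J^*$, acting in the range of $J$, lies in $\mathcal F$. As $\nu\to\infty$, the forms of $H^{(\nu)}$ converge to that of $H$ in norm on the first Sobolev space, and $J$ converges uniformly to the inclusion $E\subset\C^m$. Hence $H\in\mathcal F$.

Now let $g\le1$. Since $(1-\delta)H\to H$ as $\delta\to0$, we may assume $g<1$. Then $\alpha=(1-g)^{1/2}$ is smooth. After adding a constant, the form $q$ of $H$ satisfies $q(v)\ge\|v\|^2+c\|\nabla v\|^2$ with $c>0$. On sections of $E\oplus(E\otimes\C^n)$ consider the form
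\[
q_t(v_1\oplus v_2)=q(v_1)+\|\alpha\nabla v_1-tv_2\|^2+\|\nabla v_2\|^2+\|v_2\|^2.
\]
Its operator has principal symbol $|\xi|^2$, so it lies in $\mathcal F$ by the previous case. We check the conditions of Lemma~\ref{L5}. First,
\[
t\|v_2\|\le\|\alpha\nabla v_1-tv_2\|+\|\nabla v_1\|\le{\rm const}\cdot q_t(v)^{1/2}.
\]
Next, let $u_1=H^{-1}f$ and $u=u_1\oplus t^{-1}\alpha\nabla u_1$. Then
\[
q_t(u,v)-\langle f,v_1\rangle=t^{-1}\big(\langle\nabla(\alpha\nabla u_1),\nabla v_2\rangle+\langle\alpha\nabla u_1,v_2\rangle\big).
\]
By elliptic regularity the second Sobolev norm of $u_1$ is $O(\|f\|)$. So (a) and (b) hold with $\varepsilon=O(t^{-1})$, and $H\in\mathcal F$.

\subsection{Necessity and the corollary}

Let the $g_{jl}$ be real scalars, and suppose that the approximation exists. After adding a constant, $H_\nu,H\ge1$ and $H_\nu^{-1}\to H^{-1}$. Denote the forms by $q_\nu,q$. The formula
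\[
q(v)=\sup_f\big(2\,{\rm Re}\langle v,f\rangle-\langle H^{-1}f,f\rangle\big)
\]
and its analogue for $q_\nu$ show that $q(v)\le\liminf q_\nu(v_\nu)$ whenever $v_\nu\to v$.

For a smooth compactly supported section $v$ put $v_\nu=H_\nu^{-1}Hv$. Then $v_\nu\to v$ and $q_\nu(v_\nu)\to q(v)$. For real $k$,
\[
q_\nu(e^{ik\cdot x}v_\nu)+q_\nu(e^{-ik\cdot x}v_\nu)=2q_\nu(v_\nu)+2|k|^2\|v_\nu\|^2.
\]
The corresponding sum for $q$ and $v$ equals $2q(v)+2\int\sum g_{jl}k_jk_l|v|^2$. In the limit we get $\int\sum g_{jl}k_jk_l|v|^2\le|k|^2\|v\|^2$. So $g\le1$, and Theorem~\ref{T3} is proved.

To obtain Corollary~\ref{C1}, note that $\|e^{-H_\nu}-e^{-H}\|$ is the supremum of the corresponding norms on the Floquet fibres. On the fibres these operators are compact, so the min-max principle gives the convergence of the band functions. If $\lambda_0$ is not in the spectrum of $H$, then for large $\nu$ it is not in the spectrum of $H_\nu$, and the spectral projections below $\lambda_0$ converge in norm. Continuous families of projections at distance less than one define isomorphic bundles.

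\subsection{Proof of Lemma \ref{L7}}\label{ss55}

Choose an orthonormal basis $v_1,\dots,v_d$ with $Bv_l=\beta_lv_l$ and $\Lambda v_l=p_lv_l$. Choose $q_l\in(2\pi/T)\Z$ of large modulus such that $\beta_l$ lies in the closed interval between $p_l$ and $q_l$. Take a prime $d'>d$ and new orthonormal vectors $v_1',\dots,v_{d'}'$. On the span of $v_l,v_l'$, for $l\le d$, let $\widehat B$ be
\[
\begin{pmatrix}\beta_l&\sqrt{(\beta_l-p_l)(q_l-\beta_l)}\\ \sqrt{(\beta_l-p_l)(q_l-\beta_l)}&p_l+q_l-\beta_l\end{pmatrix}.
\]
This block has eigenvalues $p_l$ and $q_l$. The squared norm of the component of $v_l$ in the second eigenspace is $(\beta_l-p_l)/(q_l-p_l)$. For large $|q_l|$ this gives the estimate for the exponentials.

Let $\widehat Bv_{d+1}'=-\sum_l(p_l+q_l)v_{d+1}'$, and let $\widehat B$ vanish on the remaining new vectors. Then ${\rm tr}\,B'={\rm tr}\,\widehat B-{\rm tr}\,B=0$, and $B'\ne0$.

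In $\C^d$ we return to the original basis, and in the new space we take the discrete Fourier transform of the basis $v_l'$. Then $B'$ is a nonzero circulant with zero diagonal. Its graph is connected because $d'$ is prime. Since $\ker Y=\ker(B-\Lambda)$, no column of $Y$ is zero, so each old vertex is joined to a new one.\qed

\section{Examples}\label{s6}

\subsection{A matrix Lam\'e operator in two variables}

Let $n=2$, $T_1=T_2=T$, $b=2\pi/T$, $c\in\R$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Take the four points $\{0,T/2\}^2$ and
\[
B_1=b\,\sigma_1\otimes1,\qquad B_2=b\,(1\otimes\sigma_1),\qquad C=c\,\sigma_3\otimes\sigma_3.
\]
Put $a(x)=\varphi'(x)/\varphi(x)$. Then $I(T/2,0)=\partial-a$ and $I(0,T/2)=\partial+a$. Conjugating $\mathcal H+2e_1+2b^2$ by $e^{i(x_1B_1+x_2B_2)}$, we obtain
\[
-\Delta+u(x_1)\otimes1+1\otimes u(x_2)+c\,s_3(x_1)\otimes s_3(x_2),
\]
where
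\begin{gather*}
u=a^2+a's_3+2ba\,s_2,\\
s_2=\sigma_2\cos2bx-\sigma_3\sin2bx,\qquad s_3=\sigma_3\cos2bx+\sigma_2\sin2bx.
\end{gather*}
With $\rho_j=e_1-\wp(z_j)$, the spectral surface and the energy are
\[
\big(w^2-c^2-4b^2(\rho_1+\rho_2)\big)^2=64b^4\rho_1\rho_2,\qquad\lambda=\rho_1+\rho_2+2b^2+w.
\]
By \eqref{eq:trace}, the roots of a proper factor would have to be a pair $\pm w$. This is impossible, since $\sqrt{\rho_1\rho_2}$ is not single-valued on $Z$. So the operator is finite-gap.

Real quasi-momenta correspond to $\rho_j\in[0,e_1-e_2]\cup[e_1-e_3,\infty)$. As $\tau\to0$ we have $e_1-e_2\to0$ and $e_1-e_3\to\infty$, so for small $\tau$ the spectrum has a gap.

\subsection{Landau levels}

Let $E$ be a line bundle of degree one on $\R^2/\Gamma$, and let $H$ be the Schr\"odinger operator in the corresponding constant magnetic field. Its lowest band is simple, flat and isolated, and its Bloch bundle has Chern number $\pm1$ \cite{TKNN}. By Corollary~\ref{C1} there are finite-gap operators $-\Delta+U(x)$ whose lowest band is simple, has Chern number $\pm1$, and is arbitrarily narrow compared with the gap above it.

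\appendix

\section{The Lam\'e operator}

We use standard identities for the Weierstrass functions and Hermite's solution of the Lam\'e equation \cite[Chapters 20, 23]{WW}.

\begin{proof}[Proof of Lemma~\ref{L1}]
The periodicity statements follow from the quasi-periodicity of $\sigma$ and $\zeta$, which also gives
\begin{equation}\label{eq:mult}
\Phi(x+T,z)=e^{T\zeta(z)-2\zeta(T/2)z}\Phi(x,z).
\end{equation}
The functions $\wp(x+\omega')$ and $\zeta(x+\omega')-\zeta(\omega')$ are real and analytic on $\R$. This gives the reality of the coefficients and the formula for $I^*$.

The first equation in \eqref{eq:int} is Hermite's solution. For the second, put $\xi=x-y'+\omega'$ and $a=y-y'$. Then
\begin{align*}
\frac{I(y,y')\Phi(\xi,z)}{\Phi(\xi,z)}&=\zeta(\xi-z)+\zeta(z)-\zeta(a)-\zeta(\xi-a)\\
&=\frac{\sigma(\xi)\sigma(a-z)\sigma(\xi-a-z)}{\sigma(\xi-z)\sigma(z)\sigma(a)\sigma(\xi-a)}=\frac{\Phi(a,z)\Phi(\xi-a,z)}{\Phi(\xi,z)}.
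\end{align*}
Formula \eqref{eq:PhiPhi} is the identity $\wp(z)-\wp(a)=\sigma(a+z)\sigma(a-z)/(\sigma(a)\sigma(z))^2$. The two sides of the second formula in \eqref{eq:fact} agree on $\psi(x-y',z)$ for all $z$, so they are equal.

Now put $\xi=x-y+\omega'$ and $Q(y)=-2\partial_x^3+6\wp(\xi)\partial_x+3\wp'(\xi)$. On solutions of $L(y)f=-\wp(z)f$, the equation $Q(y)f=\wp'(z)f$ becomes
\[
2\big(\wp(\xi)-\wp(z)\big)f'=\big(\wp'(\xi)+\wp'(z)\big)f.
\]
By the addition theorem for $\zeta$, the function $\Phi(\xi,z)$ satisfies this equation. Its analytic solutions form a line.

Finally, the spectrum of $L(y)$ on the line is $[-e_1,-e_2]\cup[-e_3,\infty)$. The Floquet multipliers are unimodular exactly on the spectrum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L2}]
By \eqref{eq:mult}, the function $\psi(x,T/2)$ is $T$-periodic. From \eqref{eq:PhiPhi} and $\Phi(x,-z)=-\Phi(-x,z)$ we get $\psi(x,T/2)^2=\wp(x+\omega')-e_1$. So $\varphi^2$ is proportional to
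\[
e_1-\wp(x+\omega')=\frac{\pi^2}{\tau^2}\sum_{l\in\Z}\left(\cosh^{-2}\frac{\pi(x-lT)}\tau+\sinh^{-2}\frac{\pi(l-\frac12)T}\tau\right).
\]
This function is even and positive, and after normalization it concentrates at $0$ as $\tau\to0$. At $x=0$ we get $\pi^2\tau^{-2}\le e_1-e_3=O(\tau^{-2})$.

Since $L(0)\varphi=-e_1\varphi$ and $\wp(x+\omega')\ge e_3$, the mean of $\varphi'^2$ is at most $-e_1-2e_3=e_2-e_3=O(\tau^{-2})$.

The eigenfunctions at $-e_2$ and $-e_3$ are the Jacobi functions ${\rm cn}$ and ${\rm sn}$ of $x\sqrt{e_1-e_3}$. They are antiperiodic and have one zero per period. By oscillation theory, the second periodic eigenvalue of $L(0)$ exceeds $-e_3$. The form of $L(0)+e_1$ on $\varphi F$ equals $\int_0^T\varphi^2|F'|^2$, and \eqref{eq:poin} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} Arancibia A., Plyushchay M.S., Extended supersymmetry of the self-isospectral crystalline and soliton chains, arXiv:1111.0600.

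\bibitem{CEO} Chalykh O., Etingof P., Oblomkov A., Generalized Lam\'e operators, \emph{Comm. Math. Phys.} \textbf{239} (2003), 115--153.

\bibitem{CGV} Chalykh O.A., Goncharenko V.M., Veselov A.P., Multidimensional integrable Schr\"odinger operators with matrix potential, \emph{J. Math. Phys.} \textbf{40} (1999), 5341--5355.

\bibitem{CV} Chalykh O.A., Veselov A.P., Commutative rings of partial differential operators and Lie algebras, \emph{Comm. Math. Phys.} \textbf{126} (1990), 597--611.

\bibitem{DKN} Dubrovin B.A., Krichever I.M., Novikov S.P., The Schr\"odinger equation in a periodic field and Riemann surfaces, \emph{Dokl. Akad. Nauk SSSR} \textbf{229} (1976), 15--18.

\bibitem{ES} Etingof P., Styrkas K., Algebraic integrability of Schr\"odinger operators and representations of Lie algebras, \emph{Compositio Math.} \textbf{98} (1995), 91--112.

\bibitem{FKT} Feldman J., Kn\"orrer H., Trubowitz E., There is no two dimensional analogue of Lam\'e's equation, \emph{Math. Ann.} \textbf{294} (1992), 295--324.

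\bibitem{FMRS} Fern\'andez D.J., Mielnik B., Rosas-Ortiz O., Samsonov B.F., The phenomenon of Darboux displacements, \emph{Phys. Lett. A} \textbf{294} (2002), 168--174.

\bibitem{K1} Krichever I.M., Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable systems of particles, \emph{Funct. Anal. Appl.} \textbf{14} (1980), 282--290.

\bibitem{K2} Krichever I.M., Spectral theory of two-dimensional periodic operators and its applications, \emph{Russian Math. Surveys} \textbf{44} (1989), no.~2, 145--225.

\bibitem{Ku} Kuchment P., An overview of periodic elliptic operators, \emph{Bull. Amer. Math. Soc.} \textbf{53} (2016), 343--414.

\bibitem{MO} Marchenko V.A., Ostrovskii I.V., A characterization of the spectrum of Hill's operator, \emph{Math. USSR Sb.} \textbf{26} (1975), 493--554.

\bibitem{MM} Melnik I.A., Mironov A.E., Baker--Akhiezer modules on rational varieties, \emph{SIGMA} \textbf{6} (2010), 030.

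\bibitem{M} Mironov A.E., Real commuting differential operators connected with two-dimensional Abelian varieties, \emph{Siberian Math. J.} \textbf{43} (2002), 97--113.

\bibitem{N1} Nakayashiki A., Structure of Baker--Akhiezer modules of principally polarized Abelian varieties, commuting partial differential operators and associated integrable systems, \emph{Duke Math. J.} \textbf{62} (1991), 315--358.

\bibitem{N2} Nakayashiki A., Commuting partial differential operators and vector bundles over Abelian varieties, \emph{Amer. J. Math.} \textbf{116} (1994), 65--100.

\bibitem{NR} Narasimhan M.S., Ramanan S., Existence of universal connections, \emph{Amer. J. Math.} \textbf{83} (1961), 563--572.

\bibitem{Nov} Novikov S.P., The periodic problem for the Korteweg--de Vries equation, \emph{Funct. Anal. Appl.} \textbf{8} (1974), 236--246.

\bibitem{R} Rothstein M., Sheaves with connection on Abelian varieties, \emph{Duke Math. J.} \textbf{84} (1996), 565--598.

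\bibitem{TKNN} Thouless D.J., Kohmoto M., Nightingale M.P., den Nijs M., Quantized Hall conductance in a two-dimensional periodic potential, \emph{Phys. Rev. Lett.} \textbf{49} (1982), 405--408.

\bibitem{WW} Whittaker E.T., Watson G.N., A course of modern analysis, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
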